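\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]

\renewcommand\vec[1]{\boldsymbol{#1}}
\newcommand\mat[1]{\mathsf{#1}}
\newcommand\bra[1]{\langle #1|}
\newcommand\ket[1]{|#1\rangle}
\newcommand\R{\mathbb{R}}
\newcommand\vn{\vec{n}}
\newcommand\vb{\vec{b}}
\newcommand\vw{\vec{w}}
\newcommand\vh{\vec{h}}
\newcommand\ve{\vec{e}}
\newcommand\vphi{\vec{\phi}}
\newcommand\Lax{\mathcal{L}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{General solution and completeness of solitons\\
for a vector model on the honeycomb lattice.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the vector model with logarithmic interaction on the honeycomb
lattice, for which Vekslerchik found a family of three-component $N$-soliton
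solutions. For any number $d$ of components we obtain a determinant formula
for all solutions, and $N$-soliton solutions with arbitrary polarizations on
zero and plane-wave backgrounds. These solitons are complete: every real
solution that meets one explicit non-degeneracy condition coincides, in a
hexagon of size $r$, with a real soliton solution with $N=3(d+1)r$. We also
prove that the usual restriction on the coupling constants cannot be dropped,
since without it the model has exponential degree growth.
\end{abstract}

\section{Introduction.}

The subject of this paper is the model of vector fields on the honeycomb
lattice (HL) with the interaction $\Gamma_i\ln[1+(\vphi,\vphi')]$ between
nearest neighbours. Our aim is to find all its solutions and to determine
which of them are described by solitons.

The scalar version of the model is one of the Toda-type systems on graphs
\cite{A01,BS02}, and its soliton and Toeplitz solutions are given in
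\cite{V16a}. The vector version was introduced by Vekslerchik \cite{V16b}, who
derived $N$-soliton solutions for three-component fields under the restriction
$\Gamma_1+\Gamma_2+\Gamma_3=0$. A related two-component model on the
triangular lattice was later treated in a similar way \cite{V19}. To our
knowledge, the result of \cite{V16b} has not been extended since. It rests on
an ansatz in which all three components are built of one scalar solution, so
that the polarization of each soliton is fixed by its spectral parameters.
It is also noted in \cite{V16b} that an inverse scattering scheme for such
lattices is missing, and that for the Hirota equation the analogous
restriction on the coefficients is not needed for integrability \cite{RGS92}.

We use several known ideas. The Lax matrices below are those of the
Yang--Baxter maps for vector solitons \cite{GV04,T15}, arranged in a trivial
monodromy representation as in \cite{A01}. The three-term relations
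\eqref{eq:hom} appear in Dzhamay's study of their refactorizations \cite{D13}.
Section \ref{sec:gen} follows the idea of the nonlinear d'Alembert formula
(see \cite{K80} and, for a square lattice, \cite{K15}). Section \ref{sec:sol}
uses the Gram determinants of the discrete KP hierarchy \cite{OHTI93}, with a
reduction of the kind known for the vector nonlinear Schr\"odinger equation
\cite{OWY11,F14}. Section \ref{sec:compl} uses rational dressing \cite{ZS79}.

The model is defined, for any number $d$ of components, in section
\ref{sec:model}. In section \ref{sec:gen} we solve the direct and inverse
spectral problems and obtain the general solution (Proposition
\ref{prop:gen}). In section \ref{sec:sol} we derive $N$-soliton solutions with
free polarizations, which contain those of \cite{V16b} (Proposition
\ref{prop:sol}). In section \ref{sec:compl} we prove that they reproduce every
non-degenerate solution on every finite part of the lattice (Proposition
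\ref{prop:compl}). Section \ref{sec:restr} shows that the restriction on
$\Gamma_i$ is essential for this model (Proposition \ref{prop:deg}).

\section{The model and its field equations. \label{sec:model}}

We describe the HL by three subsets of $\mathbb{Z}^3$,
\begin{equation}
  \Lambda^{\pm}=\{\vn \mid n_1+n_2+n_3=\pm1\},\qquad
  \Lambda^{0}=\{\vn \mid n_1+n_2+n_3=0\}.
\end{equation}
The projection along $(1,1,1)$ sends $\Lambda=\Lambda^+\cup\Lambda^-$ to the
vertices of the HL and $\Lambda^0$ to the centres of its cells. The letters
$\vb$, $\vw$ and $\vh$ stand for points of $\Lambda^+$, $\Lambda^-$ and
$\Lambda^0$ respectively, and $\ve_1,\ve_2,\ve_3$ is the standard basis of
$\mathbb{Z}^3$. For $\{i,j,k\}=\{1,2,3\}$, an edge of direction $i$ joins
$\vw$ to $\vb=\vw+\ve_j+\ve_k$ and separates the cells $\vw+\ve_j$ and
$\vw+\ve_k$. The neighbours of $\vb$ and $\vw$ in direction $i$ are denoted by
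$\vw_i$ and $\vb_i$. A cell $\vh$ has three pairs of opposite vertices,
$\vh\pm\ve_i$.

The field is a function $\vphi:\Lambda\to\R^d$, $d\ge1$, with the action
\begin{equation}
  \mathcal{S}=\sum_{\vb\in\Lambda^+}\sum_{i=1}^3
  \Gamma_i\ln\bigl|1+(\vphi(\vb),\vphi(\vw_i))\bigr|,
\end{equation}
where $\Gamma_i$ are non-zero real constants. The field equations are
\begin{equation}
  \sum_{i=1}^3\frac{\Gamma_i\,\vphi(\vw_i)}{1+(\vphi(\vb),\vphi(\vw_i))}=\vec0,
  \qquad
  \sum_{i=1}^3\frac{\Gamma_i\,\vphi(\vb_i)}{1+(\vphi(\vb_i),\vphi(\vw))}=\vec0
\label{eq:main}
\end{equation}
for all $\vb$ and $\vw$. It is a part of the definition of a solution that the
denominators do not vanish.

Everywhere except section \ref{sec:restr} and appendix \ref{app:deg} we assume
that
\begin{equation}
  \Gamma_1+\Gamma_2+\Gamma_3=0 .
\label{eq:restr}
\end{equation}
Let $\chi_1,\chi_2,\chi_3$ be any distinct real numbers with
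$\sum_i\Gamma_i\chi_i=0$. A common factor of the $\Gamma_i$ does not affect
\eqref{eq:main}, so we can put
\begin{equation}
  \Gamma_1=\chi_2-\chi_3,\qquad \Gamma_2=\chi_3-\chi_1,\qquad
  \Gamma_3=\chi_1-\chi_2 .
\label{eq:chi}
\end{equation}

\section{General solution. \label{sec:gen}}

In this section we attach to each solution three objects, the $i$th of which
depends on $n_i$ only, and then recover the solution from them by linear
algebra.

\subsection{Zero-curvature representation.}

Introduce the rows $p(\vb)=(1,\vphi(\vb)^T)$ and the columns
$q(\vw)=(1,\vphi(\vw)^T)^T$, with components numbered from $0$ to $d$.
Equations \eqref{eq:main} are equivalent to
\begin{equation}
  \sum_{i=1}^3\frac{\Gamma_i\,q(\vw_i)}{p(\vb)q(\vw_i)}=0,\qquad
  \sum_{i=1}^3\frac{\Gamma_i\,p(\vb_i)}{p(\vb_i)q(\vw)}=0 .
\label{eq:hom}
\end{equation}
Indeed, the last $d$ components of \eqref{eq:hom} are \eqref{eq:main}. The
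zeroth ones follow from them because, by \eqref{eq:restr}, the two sums are
annihilated by $p(\vb)$ and $q(\vw)$ respectively.

Let $\lambda$ be the spectral parameter and $z_i=\lambda-\chi_i$. For the edge
joining $\vw$ and $\vb=\vw+\ve_j+\ve_k$ put
\begin{equation}
  \Lax_{jk}=1-\mat{P}_i+\frac{z_k}{z_j}\,\mat{P}_i=\Lax_{kj}^{-1},\qquad
  \mat{P}_i=\frac{q(\vw)p(\vb)}{p(\vb)q(\vw)} .
\end{equation}
For the edges that meet at $\vw$ one has $\mat{P}_i\mat{P}_{i'}=\mat{P}_{i'}$,
and for those that meet at $\vb$ one has $\mat{P}_i\mat{P}_{i'}=\mat{P}_i$.
Hence both $\Lax_{12}\Lax_{23}\Lax_{31}$ at $\vw$ and
$\Lax_{31}\Lax_{23}\Lax_{12}$ at $\vb$ are equal to
\[
  1+\Bigl(\frac{z_2}{z_1}-1\Bigr)\mat{P}_3
  +\frac{z_2}{z_1}\Bigl(\frac{z_3}{z_2}-1\Bigr)\mat{P}_1
  +\frac{z_3}{z_1}\Bigl(\frac{z_1}{z_3}-1\Bigr)\mat{P}_2
  =1+\frac1{z_1}\sum_{i=1}^3\Gamma_i\mat{P}_i ,
\]
which is the unit matrix by \eqref{eq:hom}. So, every solution defines a
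unique matrix function on the cells such that
\begin{equation}
  \Psi(\vw+\ve_j)=\Lax_{jk}\Psi(\vw+\ve_k),\qquad \Psi(\vec0)=1 .
\label{eq:psi}
\end{equation}
The matrices $\Psi(\vh)^{\pm1}$ are rational in $\lambda$, equal to $1$ at
infinity, and have no poles other than $\chi_1,\chi_2,\chi_3$.

\subsection{Direct problem.}

Let $O_i$ be the space of $(d+1)$-rows of formal power series in $z_i$. By a
\emph{chain} at $\chi_i$ we mean a sequence $W_i(m)$, $m\in\mathbb{Z}$, of
$\R[[z_i]]$-modules of rows of Laurent series in $z_i$ such that
\begin{equation}
  W_i(0)=O_i,\qquad W_i(m-1)\subset W_i(m),\qquad
  \dim_{\R}W_i(m)/W_i(m-1)=1
\end{equation}
(in geometric terms, a sequence of Hecke modifications). It follows that
$z_iW_i(m)\subset W_i(m-1)$. Thus $W_i(m)$ lies between $z_i^{|m|}O_i$ and
$z_i^{-|m|}O_i$ and is a free module of rank $d+1$.

Denote by $W_i^*(m)$ the dual module. It consists of the columns $s^*$ such
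that $ss^*$ has no pole for all $s\in W_i(m)$ or, equivalently, $\res ss^*=0$
for all such $s$. The modules $W_i^*(m)$ decrease in steps of codimension one,
and $W_i(m)$ is recovered from $W_i^*(m)$ in the same way.

The definition of $\Lax_{jk}$ implies
\begin{equation}
  O_i\Lax_{jk}=O_i,\quad
  O_j\Lax_{jk}=O_j+\R\,\frac{p(\vb)}{z_j},\quad
  O_k\Lax_{jk}=\{s\in O_k\mid s(\chi_k)\,q(\vw)=0\}.
\label{eq:OL}
\end{equation}
Any two cells with the same $h_i$ are connected by the steps
$\pm(\ve_j-\ve_k)$. By the first formula in \eqref{eq:OL}, the module
\begin{equation}
  W_i(h_i)=O_i\Psi(\vh)
\label{eq:direct}
\end{equation}
depends on $h_i$ only. By the second one, these modules form a chain. The
three chains \eqref{eq:direct} are the spectral data of the solution.

\subsection{Inverse problem.}

Now take three arbitrary chains. For $\vn\in\mathbb{Z}^3$ let $S(\vn)$ be the
space of rational rows $s(\lambda)$ that vanish at infinity, have no poles
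other than $\chi_1,\chi_2,\chi_3$, and whose expansion at each $\chi_i$
belongs to $W_i(n_i)$. Let $S^*(\vn)$ be the similar space of columns, defined
by $W_i^*(n_i)$.

To compute these spaces, choose for every $m\ge1$
\begin{equation}
  A_{im}\in W_i(m)\setminus W_i(m-1),\qquad
  B_{im}\in W_i^*(-m)\setminus W_i^*(1-m)
\end{equation}
containing only negative powers of $z_i$, and view them as rational functions
of $\lambda$. Define the finite matrix
\begin{equation}
  \mat{M}(\vn)=\Bigl(\res_{\lambda=\chi_j}A_{il}B_{jm}\Bigr)
\end{equation}
with rows labelled by the pairs $(i,l)$, $1\le l\le n_i$, and columns labelled
by the pairs $(j,m)$, $1\le m\le -n_j$. An element of $S(\vn)$ is the sum of
its principal parts, so it has the form $\sum c_{il}A_{il}$. The conditions at
the points $\chi_j$ with $n_j<0$ then read $c\,\mat{M}(\vn)=0$. Thus $S(\vn)$
is the left kernel of $\mat{M}(\vn)$. Since the two residues of $A_{il}B_{jm}$
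add up to zero, $S^*(\vn)$ is its right kernel.

The matrix $\mat{M}(\vh)$ is square, $\mat{M}(\vb)$ has one extra row, and
$\mat{M}(\vw)$ has one extra column. For $a=0,\dots,d$ put
\begin{equation}
  \Delta_a(\vb)=\det\bigl(\,\mat{M}(\vb)\;\;\mat{A}^{(a)}\bigr),\qquad
  \Delta_a(\vw)=\det\begin{pmatrix}\mat{M}(\vw)\\ \mat{B}^{(a)}\end{pmatrix},
\end{equation}
where the column $\mat{A}^{(a)}$ and the row $\mat{B}^{(a)}$ consist of the
$a$th components of the residues of $A_{il}$ and $B_{jm}$. We call the triple
of chains \emph{regular} if $\det\mat{M}\ne0$ on $\Lambda^0$ (the empty
determinant is $1$) and $\Delta_0\ne0$ on $\Lambda$. For such a triple we set
\begin{equation}
  \vphi(\vn)=\frac1{\Delta_0(\vn)}
  \bigl(\Delta_1(\vn),\dots,\Delta_d(\vn)\bigr)^T .
\label{eq:gen}
\end{equation}

\emph{Formula \eqref{eq:gen} gives a solution.}
Regularity implies $S(\vh)=S^*(\vh)=0$ for all cells. It also implies that
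$\mat{M}(\vb)$ and $\mat{M}(\vw)$ have maximal rank. By Cramer's rule,
$S(\vb)$ and $S^*(\vw)$ are spanned by single elements
\begin{equation}
  s_{\vb}=\frac{p(\vb)}{\lambda}+O(\lambda^{-2}),\qquad
  s^*_{\vw}=\frac{q(\vw)}{\lambda}+O(\lambda^{-2}),
\label{eq:s}
\end{equation}
where $p$ and $q$ are built of the vectors \eqref{eq:gen}. Since
$S(\vb-\ve_j)=0$, we have $s_{\vb}\notin W_j(b_j-1)$. Since
$S^*(\vw+\ve_j)=0$, we have $s^*_{\vw}\notin W_j^*(w_j+1)$, that is,
\begin{equation}
  W_j(w_j)=\{s\in W_j(w_j+1)\mid \res_{\chi_j}s\,s^*_{\vw}=0\}
  \qquad(j=1,2,3).
\label{eq:test}
\end{equation}
Let $\vb=\vw+\ve_j+\ve_k$. The scalar function $s_{\vb}s^*_{\vw}$ can have
only simple poles, at $\chi_j$ and $\chi_k$, so
\begin{equation}
  s_{\vb}\,s^*_{\vw}=\frac{p(\vb)q(\vw)}{z_jz_k}.
\end{equation}
By \eqref{eq:test} its residue at $\chi_j$ is not zero, and therefore
$p(\vb)q(\vw)\ne0$. Now fix $\vw$ and consider
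\[
  s=\sum_{i=1}^3\frac{\Gamma_i\,s_{\vb_i}}{p(\vb_i)q(\vw)}
  \in S(\vw+\ve_1+\ve_2+\ve_3).
\]
We have $s\,s^*_{\vw}=(z_1z_2z_3)^{-1}\sum_i\Gamma_iz_i=0$. By \eqref{eq:test},
$s\in S(\vw)\subset S(\vw+\ve_1)=0$. The coefficient of $\lambda^{-1}$ in the
equality $s=0$ is the second equation \eqref{eq:hom}. The first one is
obtained by exchanging the roles of rows and columns.

\emph{Every solution is of this form.}
Take a solution and its chains \eqref{eq:direct}. If $s\in S(\vh)$, then
$s\Psi(\vh)^{-1}$ has no poles and vanishes at infinity, so $S(\vh)=0$ and
$\det\mat{M}(\vh)\ne0$. The spaces $S(\vh+\ve_j)$ and $S^*(\vh-\ve_k)$ are
then at most one-dimensional. By \eqref{eq:OL} they contain
\begin{equation}
  s_{\vh+\ve_j}=\frac1{z_j}\,p(\vh+\ve_j)\Psi(\vh),\qquad
  s^*_{\vh-\ve_k}=\frac1{z_k}\,\Psi(\vh)^{-1}q(\vh-\ve_k).
\label{eq:sPsi}
\end{equation}
The leading terms at infinity show that $\Delta_0\neq0$ and that
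\eqref{eq:gen} returns the given solution.

\emph{The chains are unique.}
Let a regular triple produce a solution with the matrices $\Psi$. Equalities
\eqref{eq:direct} hold for $\vh=\vec0$. Suppose that they hold for some $\vh$.
Then each of $s_{\vh+\ve_j}\Psi(\vh)^{-1}$ and $\Psi(\vh)s^*_{\vh-\ve_k}$ has
a single simple pole, which gives \eqref{eq:sPsi}. Now
$W_j(h_j+1)=W_j(h_j)+\R s_{\vh+\ve_j}$, while $W_k(h_k-1)$ is given by
\eqref{eq:test}. Comparison with \eqref{eq:OL} yields \eqref{eq:direct} for
the cell $\vh+\ve_j-\ve_k$, and hence for all cells.

We have proved the following statement.

\begin{proposition}\label{prop:gen}
Formula \eqref{eq:gen} is a one-to-one correspondence between the regular
triples of chains and all solutions of the field equations \eqref{eq:main}.
Its inverse is \eqref{eq:direct}.
\end{proposition}

Chains are easy to write down. For any six $\R^d$-valued power series
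$\vec\rho_i(z_i)$, $\vec\sigma_i(z_i)$ one can take
\begin{equation}
  A_{im}=\bigl[z_i^{-m}(1,\vec\rho_i^{\,T})\bigr]_-,\qquad
  B_{im}=\bigl[z_i^{-m}(1,\vec\sigma_i^{T})^T\bigr]_-,
\label{eq:series}
\end{equation}
where $[\,\cdot\,]_-$ is the principal part. The choice
$\vec\rho_i=\vec\sigma_i=\vec0$ gives the chains of the solution
$\vphi=\vec0$. Therefore $\det\mat{M}(\vh)$ and $\Delta_0(\vn)$ are non-zero
polynomials in the Taylor coefficients, and generic series give regular
triples.

Proposition \ref{prop:gen} also solves the Cauchy problem. The values of
$\vphi$ at the ends of the edges crossed by a path of cells through $\vec0$
determine $\Psi$ on this path. They thus determine the chains, and by
\eqref{eq:gen} the field, at every vertex whose three coordinates lie in the
ranges swept by the path.

\section{$N$-soliton solutions. \label{sec:sol}}

Split the components into two groups, $d=d_1+d_2$, either of which may be
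empty. The second group will carry a plane-wave background, described by the
function
\begin{equation}
  \chi(x)=x-\sum_{s=1}^{d_2}\frac{c_s}{x-\kappa_s}.
\end{equation}
Take pairwise distinct real numbers $\alpha_i$ ($i=1,2,3$), $\kappa_s$, $L_l$
and $R_l$ ($l=1,\dots,N$), and put $\mat{L}=\diag(L_l)$, $\mat{R}=\diag(R_l)$.
Take also vectors $\vec{u}_l,\vec{v}_l\in\R^{d_1}$ (the polarizations) and a
constant $N\times N$ matrix $\mat{C}$ such that
\begin{equation}
  \bigl[\chi(L_l)-\chi(R_m)\bigr]\,\mat{C}_{lm}=(\vec{u}_l,\vec{v}_m).
\label{eq:C}
\end{equation}
If $\chi(L_l)\ne\chi(R_m)$ for all $l$ and $m$, this is just the definition of
$\mat{C}$, and the polarizations are arbitrary. The dependence on
$\vn\in\mathbb{Z}^3$ enters through
\begin{equation}
  E(x)=\prod_{i=1}^3(x-\alpha_i)^{n_i},\qquad
  \bra{a}=\bra{a_0}E(\mat{R})^{-1},\qquad
  \ket{\beta}=E(\mat{L})\ket{\beta_0},
\end{equation}
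where $\bra{a_0}$ and $\ket{\beta_0}$ are an arbitrary $N$-row and $N$-column.
Define
\begin{equation}
  \mat{T}_{lm}=\mat{C}_{lm}+\frac{\beta_la_m}{L_l-R_m},\qquad
  \tau=\det\mat{T},\qquad
  \bra{f}=\bra{a}\mat{T}^{-1},\qquad \ket{g}=\mat{T}^{-1}\ket{\beta},
\end{equation}
the functions
\begin{equation}
  \psi_+(x)=1+\bra{f}(x-\mat{L})^{-1}\ket{\beta},\qquad
  \psi_-(x)=1-\bra{a}(x-\mat{R})^{-1}\ket{g},
\end{equation}
and two vectors from $\R^{d_1}\oplus\R^{d_2}$,
\begin{equation}
\begin{aligned}
  \vphi_+&=\Bigl(\;\sum_{l=1}^Nf_l\vec{u}_l\,;\;
     \bigl(E(\kappa_s)^{-1}\psi_+(\kappa_s)\bigr)_{s=1}^{d_2}\Bigr),\\
  \vphi_-&=\Bigl(-\sum_{l=1}^Ng_l\vec{v}_l\,;\;
     \bigl(c_sE(\kappa_s)\psi_-(\kappa_s)\bigr)_{s=1}^{d_2}\Bigr).
\end{aligned}
\label{eq:sol}
\end{equation}

\subsection{Linear identities.}

A superscript $\xi$ will denote the shift $E(x)\to(x-\xi)E(x)$, so that
$\xi=\alpha_i$ is the translation by $\ve_i$. One has
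$\mat{T}^\xi-\mat{T}=\ket{\beta}\bra{a^\xi}$, and the standard formulae for a
rank-one perturbation give
\begin{equation}
\begin{aligned}
  \tau^\xi/\tau&=1+\langle a^\xi|g\rangle, &\qquad
  \bra{a^\xi}\mat{T}^{-1}&=(\tau^\xi/\tau)\bra{f^\xi},\\
  \tau/\tau^\xi&=1-\langle f^\xi|\beta\rangle, &
  (\mat{T}^\xi)^{-1}\ket{\beta}&=(\tau/\tau^\xi)\ket{g}.
\end{aligned}
\label{eq:rank1}
\end{equation}
Further, $a^\xi-a^\eta=(\xi-\eta)a^{\xi\eta}$,
$\beta^\eta-\beta^\xi=(\xi-\eta)\beta$ and
$\mat{T}^\xi-\mat{T}^\eta=(\xi-\eta)\ket{\beta}\bra{a^{\xi\eta}}$. Therefore
\begin{align*}
  \bra{f^\xi}-\bra{f^\eta}
  &=(\xi-\eta)\bigl(1-\langle f^\eta|\beta\rangle\bigr)
    \bra{a^{\xi\eta}}(\mat{T}^\xi)^{-1}
   =(\xi-\eta)H\bra{f^{\xi\eta}},\\
  \ket{g^\eta}-\ket{g^\xi}
  &=(\xi-\eta)\bigl(1+\langle a^{\xi\eta}|g^\xi\rangle\bigr)
    (\mat{T}^\eta)^{-1}\ket{\beta}
   =(\xi-\eta)H\ket{g},
\end{align*}
where $H=\tau\tau^{\xi\eta}/(\tau^\xi\tau^\eta)$.

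This calculation is valid for any $N$ and any constant $\mat{C}$. Let us
replace $\mat{C}$ by the matrix $\diag(\mat{C},1)$ of order $N+1$. For
$R_{N+1}=x$, $a_{N+1}=1/E(x)$ and $\beta_{N+1}=0$, the new $\mat{T}$ is block
triangular, $\tau$ does not change, and $f_{N+1}=\psi_+(x)/E(x)$. In the same
way, $L_{N+1}=x$, $\beta_{N+1}=E(x)$ and $a_{N+1}=0$ give
$g_{N+1}=E(x)\psi_-(x)$. Hence the above identities hold for all components of
$\vphi_\pm$:
\begin{equation}
  \vphi_+^\xi-\vphi_+^\eta=(\xi-\eta)H\vphi_+^{\xi\eta},\qquad
  \vphi_-^\eta-\vphi_-^\xi=(\xi-\eta)H\vphi_- .
\label{eq:lin}
\end{equation}

\subsection{Nonlinear identity.}

The rational function
\[
  \frac{\chi(x)\,\psi_+^{\xi\eta}(x)\,\psi_-(x)}{(x-\xi)(x-\eta)}
\]
behaves as $1/x$ at infinity, so its residues at the finite poles add up to
$1$. They are as follows.
\begin{itemize}
\item By \eqref{eq:rank1}, $\psi_-(\xi)=\tau^\xi/\tau$ and
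$\psi_+^{\xi\eta}(\xi)=\tau^\eta/\tau^{\xi\eta}$, and similarly for $\eta$.
These two points contribute $[\chi(\xi)-\chi(\eta)]/[(\xi-\eta)H]$.
\item The equations $\mat{T}\ket{g}=\ket{\beta}$ and $\bra{f}\mat{T}=\bra{a}$
read $\beta_l\psi_-(L_l)=(\mat{C}g)_l$ and $a_m\psi_+(R_m)=(f\mat{C})_m$. So
the residues at $L_l$ and $R_m$ are $\chi(L_l)f_l^{\xi\eta}(\mat{C}g)_l$ and
$-\chi(R_m)(f^{\xi\eta}\mat{C})_mg_m$. By \eqref{eq:C}, their sum is
$\sum_{l,m}f_l^{\xi\eta}(\vec{u}_l,\vec{v}_m)g_m$.
\item The residue at $\kappa_s$ is minus the product of the corresponding
components of $\vphi_+^{\xi\eta}$ and $\vphi_-$.
\end{itemize}
Collecting the terms we obtain, whenever $\tau\tau^{\xi\eta}\ne0$,
\begin{equation}
  1+\bigl(\vphi_+^{\xi\eta},\vphi_-\bigr)
  =\frac{\chi(\xi)-\chi(\eta)}{\xi-\eta}\;
   \frac{\tau^\xi\tau^\eta}{\tau\,\tau^{\xi\eta}} .
\label{eq:nonlin}
\end{equation}

Suppose that \eqref{eq:chi} holds with $\chi_i=\chi(\alpha_i)$, and let
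$(i,j,k)$ be a cyclic permutation of $(1,2,3)$. On the edge joining $\vw$ and
$\vb=\vw+\ve_j+\ve_k$, equations \eqref{eq:lin} and \eqref{eq:nonlin} with
$\xi=\alpha_j$, $\eta=\alpha_k$ give
\begin{align*}
  \frac{\Gamma_i\,\vphi_+(\vb)}{1+(\vphi_+(\vb),\vphi_-(\vw))}
  &=\vphi_+(\vw+\ve_j)-\vphi_+(\vw+\ve_k),\\
  \frac{\Gamma_i\,\vphi_-(\vw)}{1+(\vphi_+(\vb),\vphi_-(\vw))}
  &=\vphi_-(\vb-\ve_j)-\vphi_-(\vb-\ve_k).
\end{align*}
As in \cite{V16a,V16b}, the right-hand sides cancel in the sum over $i$. This
brings us to

\begin{proposition}\label{prop:sol}
Let the numbers $\chi(\alpha_i)$ be distinct, let
$\sum_i\Gamma_i\chi(\alpha_i)=0$, and let \eqref{eq:C} hold. Then, for any $N$,
$d_1$ and $d_2$, the field given by \eqref{eq:sol}, with $\vphi=\vphi_\pm$ on
$\Lambda^\pm$, satisfies \eqref{eq:main} at every vertex such that $\tau\ne0$
at this vertex, its three neighbours and its three cells.
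\end{proposition}

For every $N$ and $d_1\ge1$ there is an open set of parameters for which $\tau$
has no zeros at all. Let all $c_s$, $a_{0l}$, $\beta_{0l}$ be positive and
\[
  \max\{\alpha_i,\kappa_s\}<R_N<\dots<R_1<L_1<\dots<L_N .
\]
The function $\chi$ increases on $[R_N,L_N]$. So all minors of the Cauchy
matrices $(L_l-R_m)^{-1}$ and $[\chi(L_l)-\chi(R_m)]^{-1}$ are positive, and
so are all minors of $\mat{T}-\mat{C}$ for every $\vn$. If the products
$(\vec{u}_l,\vec{v}_m)$ are close to $(-1)^{l+m}$, then all minors of the
matrix $(-1)^{l+m}\mat{C}_{lm}$ are positive too. Every term in the expansion
of $\det[\mat{C}+(\mat{T}-\mat{C})]$ in complementary minors is then positive.

The solutions of \cite{V16b} correspond to $d_1=2$, $d_2=1$, $c_1=1$ and to
matrices $\mat{C}$ for which $\mat{L}\mat{C}-\mat{C}\mat{R}$ has rank one
(see appendix \ref{app:V}). In that case the directions of $\vec{u}_l$ and
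$\vec{v}_l$ are fixed by $\mat{L}$, $\mat{R}$ and $\kappa_1$.

\subsection*{$1$-soliton solution.}

For $N=1$ put $\Omega=a\beta/(L-R)$. Then
\begin{align*}
  \vphi_+&=\frac1{C+\Omega}\Bigl(a\,\vec{u}\,;\;
    \frac1{E(\kappa_s)}
    \Bigl[C+\frac{\kappa_s-R}{\kappa_s-L}\,\Omega\Bigr]\Bigr),\\
  \vphi_-&=\frac1{C+\Omega}\Bigl(-\beta\,\vec{v}\,;\;
    c_sE(\kappa_s)
    \Bigl[C+\frac{\kappa_s-L}{\kappa_s-R}\,\Omega\Bigr]\Bigr).
\end{align*}
For $d_2=0$ this is a bright soliton, and for $d_1,d_2>0$ it is a bright-dark
one. If $\vec{u}=\vec{v}=\vec0$, then \eqref{eq:C} is met by $\chi(L)=\chi(R)$
with an arbitrary $C$, and one gets a dark soliton.

\section{Completeness of the solitons. \label{sec:compl}}

We call a solution \emph{non-degenerate} if, for the opposite vertices of all
cells,
\begin{equation}
  1+\bigl(\vphi(\vh+\ve_i),\vphi(\vh-\ve_i)\bigr)\ne0
  \qquad(\vh\in\Lambda^0,\;i=1,2,3).
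\label{eq:nd}
\end{equation}
Fix such a solution and an integer $r\ge1$. We are going to reproduce it in
the hexagon
\[
  \Lambda_r=\{\vn\in\Lambda\mid |n_1|,|n_2|,|n_3|\le r\}
\]
by bright solitons, for which $d_2=0$, $\chi(x)=x$ and $\alpha_i=\chi_i$. The
plan is to describe all three chains by one rational matrix whose zeros and
poles are real and simple.

\subsection{Normal form of the chains.}

By \eqref{eq:sPsi},
$s_{\vh+\ve_i}s^*_{\vh-\ve_i}=z_i^{-2}p(\vh+\ve_i)q(\vh-\ve_i)$. So
\eqref{eq:nd} implies $z_is_{\vh+\ve_i}\notin W_i(h_i-1)$. In other words, for
every $m$ the multiplication by $z_i$ maps $W_i(m+1)/W_i(m)$ onto
$W_i(m)/W_i(m-1)$. Hence the module $W_i(r)/W_i(-r)$ is cyclic, isomorphic to
$\R[[z_i]]/(z_i^{2r})$.

By the theorem on elementary divisors, $W_i(r)$ has a basis
$s_0,\dots,s_d$ such that $z_i^{2r}s_0,s_1,\dots,s_d$ is a basis of
$W_i(-r)$. The cyclic quotient has only one submodule of each dimension. Thus
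the matrix $\mat{J}_i(z_i)$ with the rows $z_i^rs_0,s_1,\dots,s_d$ satisfies
\begin{equation}
  W_i(m)=O_i\,\diag(z_i^{-m},1,\dots,1)\,\mat{J}_i(z_i)\qquad(|m|\le r).
\label{eq:nf}
\end{equation}
The case $m=0$ shows that $\mat{J}_i$ is an invertible power series. The
modules \eqref{eq:nf} depend only on $\mat{J}_i$ modulo $z_i^r$, because a
matrix $1+O(z_i^r)$ remains an invertible power series after conjugation by
$\diag(z_i^{-m},1,\dots,1)$.

Comparing the cases $m=\pm1$ with \eqref{eq:OL}, we see that the zeroth row of
$\mat{J}_i(0)$ is proportional to $p(\ve_i)$, while the other rows span the
annihilator of $q(-\ve_i)$. Formula \eqref{eq:nf} is not affected if
$\mat{J}_i$ is multiplied from the left by a constant invertible
block-diagonal matrix with blocks of sizes $1$ and $d$. So we can assume, with
any $c\ne0$, that
\[
  \mat{J}_i(0)=c\begin{pmatrix}1&\vphi(\ve_i)^T\\-\vphi(-\ve_i)&1\end{pmatrix}.
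\]
For a diagonal matrix $\mat{D}$ the matrices
\[
  \mat{Y}_i=\begin{pmatrix}1&0\\ \vphi(-\ve_i)&1\end{pmatrix}\mat{D},\qquad
  \mat{J}_i(0)\mat{Y}_i=c\begin{pmatrix}
   1+(\vphi(\ve_i),\vphi(-\ve_i))&\vphi(\ve_i)^T\\0&1\end{pmatrix}\mat{D}
\]
are triangular. We choose generic real $\mat{D}$ and $c$. Then, for each $i$,
the $2(d+1)$ eigenvalues of these two matrices are real, non-zero and distinct.

\subsection{Interpolation.}

Let $\Theta(x)=Kx(x-1)\cdots(x-r+1)$. Take $K$ so large that
$1+\mu\Theta(x)$ has $r$ simple real roots for each of the above eigenvalues
$\mu$. These roots are non-zero, and different $\mu$ give different roots. Put
\begin{equation}
  \mat{X}=1+\sum_{i=1}^3\Theta(\varepsilon/z_i)\,\mat{Y}_i,\qquad
  \tilde{\mat{X}}=1+\sum_{i=1}^3
   \bigl[\Theta(\varepsilon/z_i)\,\mat{J}_i(z_i)\mat{Y}_i\bigr]_- .
\end{equation}
If $\lambda=\chi_i+\varepsilon/x$ and $\varepsilon\to0$, then, uniformly on
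compact sets of $x\ne0$,
\[
  \mat{X}\to1+\Theta(x)\mat{Y}_i,\qquad
  \tilde{\mat{X}}\to1+\Theta(x)\mat{J}_i(0)\mat{Y}_i .
\]
The determinant of each limit changes sign at $(d+1)r$ points. Hence, for a
small $\varepsilon>0$, $\det\mat{X}$ has $N=3(d+1)r$ real zeros $R_l$ and
$\det\tilde{\mat{X}}$ has $N$ real zeros $L_l$. These $2N$ numbers differ from
each other and from the $\chi_i$.

After multiplication by $(z_1z_2z_3)^r$, both matrices become monic polynomials
of degree $3r$. The determinants of these polynomials have degree $N$, so they
are $\prod(\lambda-R_l)$ and $\prod(\lambda-L_l)$. In particular,
$\mat{X}^{-1}=O(z_i^r)$ at $\chi_i$. Since
$\tilde{\mat{X}}-\mat{J}_i\mat{X}$ has no pole at $\chi_i$, the matrix
$\mat{Z}=\tilde{\mat{X}}\mat{X}^{-1}$ satisfies
\begin{equation}
  \mat{Z}=\mat{J}_i+O(z_i^r),\qquad \mat{Z}(\infty)=1,\qquad
  \det\mat{Z}=\prod_{l=1}^N\frac{\lambda-L_l}{\lambda-R_l}.
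\label{eq:Z}
\end{equation}
Thus all three $\mat{J}_i$ in \eqref{eq:nf} can be replaced by $\mat{Z}$. The
only singularities of $\mat{Z}$ are simple poles at the $R_l$, and those of
$\mat{Z}^{-1}$ are simple poles at the $L_l$.

\subsection{Identification with the solitons.}

By \eqref{eq:Z}, the matrices $\mat{Z}(L_l)$ and $\mat{Z}^{-1}(R_m)$ have
corank one. We define the remaining soliton parameters as their non-zero null
vectors,
\begin{equation}
  (\beta_{0l},\vec{u}_l^{\,T})\,\mat{Z}(L_l)=0,\qquad
  \mat{Z}^{-1}(R_m)\begin{pmatrix}a_{0m}\\ \vec{v}_m\end{pmatrix}=0 .
\label{eq:null}
\end{equation}
It follows from $\mat{Z}^{-1}\mat{Z}=1$ that the rows of
$\res_{L_l}\mat{Z}^{-1}$ are multiples of the first of these vectors, and the
columns of $\res_{R_m}\mat{Z}$ are multiples of the second. The matrix of
section \ref{sec:sol} is now
\[
  \mat{T}_{lm}=\frac{\beta_la_m+(\vec{u}_l,\vec{v}_m)}{L_l-R_m}.
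\]

Let $\vn=\vb\in\Lambda_r$. Take any non-zero solution $(y_0,y_1,\dots,y_N)$ of
the $N$ linear equations $\sum_{l\ge1}y_l\mat{T}_{lm}=y_0a_m$, and consider the
non-zero row
\[
  s=\Bigl[(y_0,\vec0^{\,T})
    +\sum_{l=1}^N\frac{y_l\,(\beta_l,\vec{u}_l^{\,T})}{\lambda-L_l}\Bigr]
    \diag\bigl(E(\lambda)^{-1},1,\dots,1\bigr)\,\mat{Z}(\lambda).
\]
Its residue at $L_l$ vanishes by \eqref{eq:null}. Its residue at $R_m$ is
proportional to $y_0a_m-\sum_ly_l\mat{T}_{lm}=0$. At $\chi_i$ it belongs to
$W_i(b_i)$ by \eqref{eq:nf} and \eqref{eq:Z}. At infinity
$E(\lambda)\sim\lambda$, and
\[
  s=\lambda^{-1}\Bigl(y_0,\sum\nolimits_ly_l\vec{u}_l^{\,T}\Bigr)
    +O(\lambda^{-2}).
\]
Hence $s$ is a non-zero multiple of $s_{\vb}$, and \eqref{eq:s} shows that
$y_0\ne0$. As this holds for every non-zero solution of the linear equations,
$\mat{T}(\vb)$ is invertible. Then $y_l=y_0f_l$, and \eqref{eq:s} gives
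$\vphi(\vb)=\sum_lf_l\vec{u}_l$.

For $\vn=\vw\in\Lambda_r$ the same argument applies to the equations
$\sum_{m\ge1}\mat{T}_{lm}y_m=y_0\beta_l$ and the column
\[
  s^*=\mat{Z}(\lambda)^{-1}\diag\bigl(E(\lambda),1,\dots,1\bigr)
  \Bigl[\begin{pmatrix}y_0\\ \vec0\end{pmatrix}
  -\sum_{m=1}^N\frac{y_m}{\lambda-R_m}
   \begin{pmatrix}a_m\\ \vec{v}_m\end{pmatrix}\Bigr]\in S^*(\vw).
\]
It gives $\tau(\vw)\ne0$ and $\vphi(\vw)=-\sum_mg_m\vec{v}_m$.

Condition \eqref{eq:nd} is also necessary. Suppose that a solution is given by
\eqref{eq:sol} with $d_2=0$ at the six vertices of a cell $\vh$. Identity
\eqref{eq:nonlin} for an edge of this cell shows that $\tau(\vh)\ne0$. Its
limit $\eta\to\xi=\alpha_i$ shows that the left-hand side of \eqref{eq:nd}
equals $\tau(\vh)^2/[\tau(\vh+\ve_i)\tau(\vh-\ve_i)]\ne0$.

We can now state the central result of this work.

\begin{proposition}\label{prop:compl}
For a solution $\vphi$ of \eqref{eq:main} the following properties are
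equivalent.
\begin{itemize}
\item[(i)] It satisfies \eqref{eq:nd}.
\item[(ii)] For every $r\ge1$ it coincides on $\Lambda_r$ with a bright
$N$-soliton solution \eqref{eq:sol}, where $N=3(d+1)r$, all parameters are
real, the numbers $L_l$, $R_l$ are pairwise distinct, and $\tau\ne0$ on
$\Lambda_r$.
\end{itemize}
\end{proposition}

The linear dependence of $N$ on $r$ cannot be improved. The field on
$\Lambda_r$ determines $W_i(m)$ for $|m|\le r$ (use the paths of cells
$m(\ve_i-\ve_j)$), and by \eqref{eq:series} these modules carry $6dr$ free
parameters. A bright $N$-soliton solution depends on at most $2(d+1)N$
parameters, since a rescaling of the vectors \eqref{eq:null} does not change
it. So a generic solution requires $N\ge3dr/(d+1)$.

No such statement holds for the family of \cite{V16b}. For any $N$, the
bilinear identities of that paper make the ratio
$(\phi_2\phi_2'+\phi_3\phi_3')/(1+\phi_1\phi_1')$, where $\vphi$ and $\vphi'$
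are the values at the ends of an edge, the same on all parallel edges.

\section{The role of the restriction \eqref{eq:restr}. \label{sec:restr}}

In this section $\Gamma_i$ are arbitrary non-zero real numbers. We test the
integrability of the model by the growth of degrees \cite{BV99}. Take
$t=n_2-n_3$ as the time. The three neighbours of a vertex lie at the times
$t-1$, $t$ and $t+1$, so \eqref{eq:main} is a second-order evolution, with the
Cauchy data given at $t=0,1$. We consider solutions whose components are
rational functions of a parameter $\zeta$, i.e.\ solutions over the field
$\R(\zeta)$. Let $D_t$ be the supremum of the degrees of these functions at
time $t$.

\begin{proposition}\label{prop:deg}
Let $\gamma=\Gamma_1+\Gamma_2+\Gamma_3$ and $d\ge1$.
\begin{itemize}
\item[(i)] If $\gamma=0$, then every solution with $D_0,D_1\le D$ satisfies
\[
  D_t\le12\,d(d+1)D\,(|t|+2)^2 .
\]
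\item[(ii)] If $\gamma\ne0$, number the directions so that $\Gamma_1$ has the
sign of $\gamma$. Then there is a solution with $D_0,D_1\le1$ and
$D_t\ge\theta^{\,t-1}$ for all $t\ge1$, where $\theta=1.839\ldots$ is the real
root of $\theta^3=\theta^2+\theta+1$.
\end{itemize}
\end{proposition}
The proof is given in appendix \ref{app:deg}. Thus the degree growth is
polynomial for all three choices of the time if and only if \eqref{eq:restr}
holds. In this respect the model differs from the Hirota equation.

\section{Conclusion.}

Our results rest on three observations. First, the singularity of the matrix
$\Psi$ at $\chi_i$ depends on one lattice coordinate only. This separates the
variables on the HL and leads to the general solution \eqref{eq:gen}. Second,
the nonlinear relation \eqref{eq:nonlin} is a sum of residues, which allows
any number of components and any polarizations. Third, the data at the three
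points $\chi_i$ can be interpolated by one rational matrix with real simple
zeros and poles, which makes the solitons complete.

Two questions are left open. Proposition \ref{prop:compl} does not say whether
the interpolating soliton solution can be chosen free of singularities outside
$\Lambda_r$. Proposition \ref{prop:deg} gives only a lower bound for the
exponential growth rate when $\gamma\ne0$.

\appendix

\section{Proof of Proposition \ref{prop:deg}. \label{app:deg}}

\emph{Part (i).} Section \ref{sec:gen} is purely algebraic and remains valid
over $\R(\zeta)$. Let $\vb$ be a vertex at time $t$, and put $r=|t|+2$. After
a translation by a multiple of $(-2,1,1)$, which preserves the time, we can
assume that $\vb\in\Lambda_r$. The cells with $h_2-h_3\in\{0,1\}$ form the path
\[
  \dots,\;(0,0,0),\;(-1,1,0),\;(-2,1,1),\;(-3,2,1),\;\dots,
\]
which crosses only edges with both ends at $t=0,1$. For each $i$ it contains,
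within $2r$ steps from the origin, a cell $\vh^{(i)}$ whose $i$th coordinate
is $b_i$.

Write $s_{\vb}$ as a polynomial row of degree less than $3r$ divided by
$(z_1z_2z_3)^r$. The absence of a pole of $s_{\vb}\Psi(\vh^{(i)})^{-1}$ at
$\chi_i$, $i=1,2,3$, is a homogeneous linear system for its $3(d+1)r$
coefficients, with a one-dimensional space of solutions. After clearing the
denominators, each $\Lax_{jk}$ is a polynomial in $\zeta$ of degree at most
$2dD$. So the coefficients of the system have degrees at most $4dDr$, and
Cramer's rule gives the bound $12d(d+1)Dr^2$. The vertices of $\Lambda^-$ are
treated in the same way.

\emph{Part (ii).} We count the poles of the iterates, in the spirit of
\cite{H17}. It suffices to take $d=1$, since the other components can be set
to zero. Normalize $\Gamma_1=1$, so that $1+\Gamma_2+\Gamma_3>0$. For a
constant $J$ consider the recurrence
\begin{equation}
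  y_{t}y_{t+1}=F(x_t),\qquad x_{t}+x_{t-1}=J-\frac{y_t}{1+y_t},\qquad
  F(x)=\frac{x(x-J)}{(x-\Gamma_2)(x-J-\Gamma_3)},
\label{eq:rec}
\end{equation}
with $y_0=1$ and $x_0=\zeta$. Define $\phi^\pm_t$ by $\phi_0^\pm=1$ and
\[
  \phi_t^+\phi_{t+1}^-=\frac{x_t}{\Gamma_2-x_t},\qquad
  \phi_{t+1}^+\phi_t^-=\frac{x_t-J}{\Gamma_3+J-x_t}.
\]
The first equation \eqref{eq:rec} gives $\phi_t^+\phi_t^-=y_t$. Put
$\phi(\vn)=\phi^\pm_{n_2-n_3}$ on $\Lambda^\pm$. Each of the equations
\eqref{eq:main}, multiplied by the field at its central vertex, becomes the
second equation \eqref{eq:rec}. Hence $\phi$ is a solution with
$D_0,D_1\le1$, provided that all $x_t$ are non-constant and
$y_t\not\equiv0,-1$. We check this below.

Let $\Pi=\{\Gamma_2,J+\Gamma_3\}$ be the set of poles of $F$, and let
\[
  \Sigma=\{J-\pi-k\mid\pi\in\Pi,\;k=1,2,\dots\}.
\]
We choose $J$ so that $0$, $J$, $\Gamma_2$, $J+\Gamma_3$ are distinct and
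neither $\Sigma$ nor $J-\Sigma$ meets $\Pi$. The only requirements here that do
not involve $J$ are $\Gamma_2\Gamma_3\ne0$ and $k+\Gamma_2+\Gamma_3\ne0$ for
$k\ge1$, and they hold by assumption. The others exclude countably many values
of $J$.

We prove by induction the following statement for $t\ge0$.
\begin{itemize}
\item[$(A_t)$] The function $x_t$ is non-constant, $y_t\not\equiv0,-1$, and at
every pole of $y_t$ the value of $x_t$ belongs to $\Sigma$.
\end{itemize}
For $t=0$ this is trivial. For $t=1$ we have $y_1=F(\zeta)$, and
$x_1=J-\zeta-y_1/(1+y_1)$ has degree $3$ and equals $J-\pi-1$ at
$\zeta=\pi\in\Pi$.

Assume $(A_{t-1})$ and $(A_t)$. Fix a point of the Riemann sphere and let
$\nu_t=\ord y_t$ at this point. The numerator of $F$ is invariant under
$x\to J-x$. So, if $x_{t-1}$ is finite and $\nu_t>0$, then
\begin{equation}
  x_t=J-x_{t-1}+O(y_t),\qquad x_t(x_t-J)=x_{t-1}(x_{t-1}-J)+O(y_t).
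\label{eq:refl}
\end{equation}
There are four cases.
\begin{enumerate}
\item $\nu_{t-1}<0$. Then $x_{t-1}\in\Sigma$, so $e=\ord F(x_{t-1})\ge0$ and
$\nu_t=e-\nu_{t-1}>e$. By \eqref{eq:refl}, $x_t\in J-\Sigma$ and
$\ord F(x_t)=e$. Hence $\nu_{t+1}=\nu_{t-1}$, and the value of $J-1-x_t$ is
$x_{t-1}-1\in\Sigma$.
\item $\nu_{t-1}\ge0$, $\nu_t>0$. Then $\ord F(x_{t-1})\ge\nu_t$, so
$x_{t-1}\in\{0,J\}$. By \eqref{eq:refl}, $\ord F(x_t)\ge\nu_t$, and
$\nu_{t+1}\ge0$.
\item $\nu_{t-1}\ge0$, $\nu_t<0$. Then $x_t\in\Sigma$, so $F(x_t)$ has no pole
and $\nu_{t+1}>0$.
\item $\nu_{t-1}\ge0$, $\nu_t=0$. Then $\nu_{t+1}=\ord F(x_t)$. If this number
is negative, then $x_t\in\Pi$ and $J-1-x_t\in\Sigma$.
\end{enumerate}
In all cases the order of the pole of $y_{t+1}$ is the sum of the orders of the
poles of $y_{t-1}$ and $F(x_t)$. In particular, $y_{t+1}$ is non-constant. At
its poles $x_{t+1}=J-1-x_t\in\Sigma$. Since $x_t$ takes both values from $\Pi$,
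the function $x_{t+1}$ takes two different values. This proves $(A_{t+1})$.

The substitution $y_t\to y_{-t}$, $x_t\to x_{-t-1}$ preserves \eqref{eq:rec},
and $x_{-1}=J-\frac12-\zeta$ has degree one. So the same argument shows that
the solution exists for negative $t$ as well.

Let $X_t=\deg x_t$ and $Y_t=\deg y_t$. The above count of poles gives
$Y_{t+1}=Y_{t-1}+2X_t$ for $t\ge1$, while the second equation \eqref{eq:rec}
gives $X_t+X_{t-1}\ge Y_t$. Adding two consecutive equalities we get
\[
  Y_{t+1}\ge Y_t+Y_{t-1}+Y_{t-2}\qquad(t\ge2).
\]
Here $Y_0=0$, $Y_1=2$ and $Y_2=6$, so $Y_3\ge8$ and, by induction,
$Y_t\ge2\theta^{\,t-1}$ for $t\ge1$. It remains to note that $Y_t\le2D_t$.

\section{Solutions of \cite{V16b} as a special case. \label{app:V}}

The solutions of \cite{V16b} are built of the matrices
$\mat{A}_{lm}=a_m/(L_l-R_m)$ and $\mat{B}=\mat{B}_0E(\mat{L})$ and the rows
$\bra{a}$ and $\bra{b}=\bra{b_0}E(\mat{L})$. Here
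$\mat{R}\mat{B}_0-\mat{B}_0\mat{L}=\ket{1}\bra{b_0}$, and $\ket{1}$ is the
column of units. We take all $b_{0m}\ne0$, so that $\mat{B}_0$ is invertible.
With $\mat{F}=(1+\mat{B}\mat{A})^{-1}$ and $\mat{G}=(1+\mat{A}\mat{B})^{-1}$,
the first two components of these solutions are
\[
  \bra{a}\mat{F}\ket{1},\;\;\bra{a}\mat{F}(\mat{R}-\kappa)^{-1}\ket{1}
  \quad\text{on }\Lambda^+,\qquad
  \bra{b}\mat{G}\ket{1},\;\;\bra{b}\mat{G}(\mat{L}-\kappa)^{-1}\ket{1}
  \quad\text{on }\Lambda^-.
\]
The third component on $\Lambda^\pm$ is
$E(\kappa)^{\mp1}(\mathbb{T}_\kappa^{\mp1}\tilde\tau)/\tilde\tau$, where
$\tilde\tau=\det(1+\mat{A}\mat{B})$ and $\mathbb{T}_\kappa$ is the shift with
$\xi=\kappa$. (Our choice of the origin only redefines the constants and
rescales this component on $\Lambda^\pm$ by mutually inverse factors.)

Put $\mat{C}=\mat{B}_0^{-1}$, $\ket{\beta_0}=\ket{1}$, $\ket{u}=\mat{C}\ket{1}$
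and $\bra{v}=-\bra{b_0}\mat{C}$. Then
\[
  \mat{L}\mat{C}-\mat{C}\mat{R}=\ket{u}\bra{v},\quad
  \tilde\tau=\tau\det\mat{B}_0,\quad
  \bra{a}\mat{F}=\bra{f}\mat{C},\quad
  \bra{b}\mat{G}=-\bra{v}\mat{T}^{-1}E(\mat{L}).
\]
By \eqref{eq:rank1}, the third components are
$E(\kappa)^{\mp1}\psi_\pm(\kappa)$. With
$\delta=\det(\mat{R}-\kappa)/\det(\mat{L}-\kappa)$ one has
\[
  \mat{C}(\mat{R}-\kappa)^{-1}\ket{1}=\delta^{-1}(\mat{L}-\kappa)^{-1}\ket{u},
  \qquad
  \bra{v}\mat{T}^{-1}(\mat{L}-\kappa)^{-1}\ket{\beta}
  =\delta\,\bra{v}(\mat{R}-\kappa)^{-1}\ket{g}.
\]
The first identity is the rank-one formula for
$\mat{C}(\mat{R}-\kappa)\mat{C}^{-1}=\mat{L}-\kappa-\ket{u}\bra{v}\mat{C}^{-1}$.
To get the second, write $\mat{L}\mat{T}-\mat{T}\mat{R}=\mat{U}\mat{V}$, where
$\mat{U}$ has the columns $\ket{\beta},\ket{u}$ and $\mat{V}$ has the rows
$\bra{a},\bra{v}$. The $2\times2$ matrix
$1+\mat{V}\mat{T}^{-1}(\kappa-\mat{L})^{-1}\mat{U}$ has determinant $\delta$,
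and its inverse is $1-\mat{V}(\kappa-\mat{R})^{-1}\mat{T}^{-1}\mat{U}$. The
identity follows from the comparison of their lower left entries.

Thus the solution is \eqref{eq:sol} with $\chi(x)=x-1/(x-\kappa)$ and
\[
  \vec{u}_l=u_l\Bigl(1,\frac1{\delta\,(L_l-\kappa)}\Bigr)^T,\qquad
  \vec{v}_m=v_m\Bigl(1,\frac{\delta}{R_m-\kappa}\Bigr)^T .
\]
These vectors satisfy \eqref{eq:C} because $\mat{C}_{lm}=u_lv_m/(L_l-R_m)$.

\end{document}
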